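\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HomLie}{HomLie}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sl}{\mathsf{sl}}
\DeclareMathOperator{\St}{St}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}

\begin{document}

\title[Hom-Lie structures on prime and Kac--Moody algebras]
{Hom-Lie structures on prime Lie algebras and on arbitrary Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hom-Lie structures on all Kac--Moody algebras, and on all prime
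Lie algebras over a field of characteristic $\ne 2,3$. A prime Lie algebra has a
Hom-Lie structure outside its centroid if and only if it satisfies the standard
identity of degree $5$.
\end{abstract}

\maketitle

\section*{Introduction}

Hom-Lie algebras were introduced in \cite{hls} to accommodate $q$-deformations of
the Witt and Virasoro algebras. A basic problem about them is to find the
twisting maps compatible with a given Lie bracket. Thus a \emph{Hom-Lie
structure} on a Lie algebra $L$ is a linear map $\varphi: L \to L$ such that
$$
[[x,y],\varphi(z)] + [[z,x],\varphi(y)] + [[y,z],\varphi(x)] = 0
$$
for all $x,y,z \in L$. These maps form a vector space $\HomLie(L)$, which
contains the centroid of $L$ and all linear maps from $L$ to its center.

The problem has been studied one family of algebras at a time. In characteristic
zero, it was solved for finite-dimensional semisimple algebras in \cite{jl} and
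\cite{xjl}, and for simple graded algebras of finite growth in \cite{xl}.
Makhlouf and Zusmanovich \cite[Theorem 3]{mz} proved that every Hom-Lie structure
on an \emph{affine} Kac--Moody algebra is scalar modulo the center. Their proof
depends on the loop realization, which has no counterpart in the indefinite case.
They also conjectured that a finite-dimensional simple Lie algebra with a
nontrivial Hom-Lie structure is $3$-dimensional or a Zassenhaus algebra. Sun,
Zhang and Zhu \cite{szz} recently confirmed this by going through the
Block--Wilson--Premet--Strade classification. Generalized Witt algebras are
treated in \cite{z}, and the Virasoro, Virasoro-like and a number of other
algebras in \cite{aav}.

We show that the problem is governed by a polynomial identity, the \emph{standard
identity of degree $5$}:
\begin{equation}\label{eq-st}
\sum_{\pi \in S_4} \sgn(\pi)\,
[a_{\pi(1)},[a_{\pi(2)},[a_{\pi(3)},[a_{\pi(4)},x]]]] = 0 .
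\end{equation}
Let $L$ be a prime Lie algebra, of any dimension, over any field of
characteristic $\ne 2,3$. If $L$ does not satisfy (\ref{eq-st}), then $\HomLie(L)$
is the centroid. If it does, then $\HomLie(L)$ is strictly larger, and it consists
exactly of the $\frac12$-derivations, unless $L$ has rank $3$ over its centroid.
We also remove the word ``affine'' from the theorem of Makhlouf and Zusmanovich:
its conclusion holds for every indecomposable Kac--Moody algebra other than
$\Sl(2)$, symmetrizable or not.

Several ideas come from earlier work. The action of $L$ on $\HomLie(L)$, and the
plan of passing through $2$-cocycles to commuting maps, are from
\cite[\S\S 1,2]{mz}. That commuting maps tend to lie in the centroid is due to
Bre\v sar and Zhao \cite{bz}. The identity (\ref{eq-st}) was linked to
$\delta$-derivations by Filippov \cite{f1,f2}, and to commutative $2$-cocycles by
Dzhumadil'daev and Zusmanovich \cite{dz}. The structure theory of algebras
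satisfying it is due to Razmyslov \cite{r} (see also \cite{pr}). The main new
point is Lemma \ref{lemma-key}, which produces commutative $2$-cocycles from a
Hom-Lie structure on an arbitrary Lie algebra.

The paper is organized as follows. In \S\ref{sec-mod} we allow Hom-Lie structures
to take values in a module, and fix notation. In \S\ref{sec-coc} we prove a
general theorem about such maps. It is applied in \S\ref{sec-prime} to prime
algebras not satisfying (\ref{eq-st}), and in \S\ref{sec-km} to Kac--Moody
algebras. The remaining prime algebras are the subject of \S\ref{sec-st}. In
\S\ref{sec-jord} we show that Hom-Lie structures on a prime Lie algebra always
form a Jordan algebra, and obtain a classification-free proof of the conjecture
from \cite{mz}.

\section{Hom-Lie maps with values in a module}\label{sec-mod}

The ground field $K$ has characteristic $\ne 2,3$, and no finiteness conditions
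are imposed unless stated. We write $L' = [L,L]$. For an $L$-module $M$, let
$\HomLie(L,M)$ be the space of \emph{Hom-Lie maps}, that is, of linear maps
$\varphi: L \to M$ satisfying
\begin{equation}\label{eq-hl}
[x,y]\varphi(z) + [z,x]\varphi(y) + [y,z]\varphi(x) = 0 .
\end{equation}
So $\HomLie(L) = \HomLie(L,L)$. The algebra $L$ acts on $\Hom(L,M)$ by
$$
(h \bullet \varphi)(x) = h\varphi(x) - \varphi([h,x]) .
$$
For a subalgebra $S$, the maps with $S \bullet \varphi = 0$ form the space
$\Hom_S(L,M)$. The centroid is $\Cent(L) = \Hom_L(L,L)$. With each $\varphi$ we
associate the symmetric bilinear map
$$
s_\varphi(x,y) = x\varphi(y) + y\varphi(x) .
$$

\begin{lemma}\label{lemma-basic}
$\HomLie(L,M)$ is an $L$-submodule of $\Hom(L,M)$ containing $\Hom_{L'}(L,M)$.
For $\varphi \in \HomLie(L,M)$ and $a,b,z \in L$,
\begin{equation}\label{eq-swap}
a (b \bullet \varphi)(z) - b (a \bullet \varphi)(z) =
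s_\varphi(b,[a,z]) - s_\varphi(a,[b,z]) .
\end{equation}
\end{lemma}

\begin{proof}
Sending $\varphi$ to the left-hand side of (\ref{eq-hl}) is a homomorphism of
$L$-modules $\Hom(L,M) \to \Hom(L^{\otimes 3},M)$, so its kernel is a submodule
(cf.\ \cite[Lemma 1]{mz}). If $L' \bullet \varphi = 0$, then (\ref{eq-hl}) is
obtained by applying $\varphi$ to the Jacobi identity. The left-hand side of
(\ref{eq-swap}) equals $[a,b]\varphi(z) - a\varphi([b,z]) + b\varphi([a,z])$, and
$[a,b]\varphi(z) = [a,z]\varphi(b) - [b,z]\varphi(a)$ by (\ref{eq-hl}).
\end{proof}

Put
$$
\St_k(a_1,\dots,a_k) =
\sum_{\pi \in S_k} \sgn(\pi) \ad a_{\pi(1)} \cdots \ad a_{\pi(k)} ,
$$
and let $I = I(L)$ be the linear span of all elements $\St_4(a_1,\dots,a_4)x$.
By multilinearity, $I$ is stable under derivations, so it is an ideal. The
identity (\ref{eq-st}) says that $I = 0$.

We handle alternating sums by means of a Grassmann algebra $G$ with generators
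$\xi_1,\dots,\xi_n$, where $n = 4$ unless specified otherwise. Every multilinear
map $f$ is extended by the rule
$$
f(g_1 \otimes x_1, \dots, g_k \otimes x_k) =
g_1 \cdots g_k \otimes f(x_1,\dots,x_k), \qquad g_i \in G .
$$
Then $G \otimes L$ is a Lie superalgebra, and multilinear identities remain valid
for homogeneous arguments, with the usual sign rule. Given
$a_1,\dots,a_n \in L$, set
$$
\theta = \sum_i \xi_i \otimes a_i, \qquad
\omega = \tfrac12 [\theta,\theta] = \sum_{i<j} \xi_i\xi_j \otimes [a_i,a_j],
\qquad D = \ad \theta .
$$
Thus $D$ is an odd derivation, $\omega$ is even, and
$$
D^2 = \ad\omega, \qquad D\omega = 0, \qquad
D^n = \xi_1 \cdots \xi_n \otimes \St_n(a_1,\dots,a_n) .
$$
On $(G \otimes L) \otimes_G (G \otimes L)$ we have the anticommuting operators
$$
X(u \otimes v) = Du \otimes v, \qquad
Y(u \otimes v) = (-1)^{|u|} u \otimes Dv .
$$
The bracket intertwines $X + Y$ with $D$.

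Write (\ref{eq-hl}) for $x = a_i$, $y = a_j$, multiply by $\xi_i\xi_j$, and sum
over $i<j$. Do the same for the triples $a_i,a_j,a_k$ with $i<j<k$. For a Hom-Lie
map $\varphi$ and an even element $z$, this gives
\begin{equation}\label{eq-omega}
\omega\varphi(z) = (Dz)\varphi(\theta), \qquad \omega\varphi(\theta) = 0 .
\end{equation}

\section{Commutative $2$-cocycles attached to a Hom-Lie map}\label{sec-coc}

A \emph{commutative $2$-cocycle} is a symmetric bilinear map $c$ from $L \times L$
to a vector space, such that
$$
c([x,y],z) + c([z,x],y) + c([y,z],x) = 0 .
$$
The next lemma is essentially \cite[Lemma 2.1]{dz}. We give a direct proof of the
form in which it is needed.

\begin{lemma}\label{lemma-comm}
If $c$ is a commutative $2$-cocycle on $L$, then $c(I,L) = 0$.
\end{lemma}

\begin{proof}
The cocycle equation reads $c(a,[x,y]) = c(x,[a,y]) - c([a,x],y)$. Hence
\begin{equation}\label{eq-c}
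c(\theta,[u,v]) = c\big((Y - X)(u \otimes v)\big), \qquad
c(\omega,[u,v]) = c\big((Y^2 - X^2)(u \otimes v)\big) .
\end{equation}
For $u = \theta$, the first equality gives
$c(\theta,Dv) = -c(\theta,Dv) - 2c(\omega,v)$, that is,
$c(\omega,v) = -c(\theta,Dv)$. For $u = \omega$, it gives
$c(\theta,D^2v) = c(\omega,Dv)$. Together these imply $c(\omega,Dv) = 0$.

The polynomials $p$ in $X,Y$ with $c \circ p = 0$ form a right ideal. Substitute a
commutator for $v$ in the relations $c(\omega,v) + c(\theta,Dv) = 0$ and
$c(\omega,Dv) = 0$, and use (\ref{eq-c}). We find that this right ideal contains
$$
Y^2 - X^2 + (Y - X)(X + Y) \qquad \text{and} \qquad (Y^2 - X^2)(X + Y) .
$$
So it contains
$$
q = X^2 + XY - Y^2, \qquad r = X^2Y - XY^2, \qquad t = qX + r = X^3 - 2XY^2 .
$$
Since $tY + rX - 2rY = -3X^2Y^2$ and $tX = X^4 - 2X^2Y^2$, it contains $X^4$.
Thus $c(D^4x,y) = 0$ for all $x,y,a_1,\dots,a_4 \in L$.
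\end{proof}

For the rest of this section, $L$ is any Lie algebra, $M$ is any $L$-module,
$\varphi \in \HomLie(L,M)$, and $s = s_\varphi$.

\begin{lemma}\label{lemma-bianchi}
For all $p,q,x,y \in L$,
\begin{align}
s([p,q],[x,y]) &= s([p,x],[q,y]) - s([q,x],[p,y]) , \label{eq-b} \\
s(\omega,[D^2x,y]) &= -s(D^2x,D^2y) . \label{eq-b2}
\end{align}
\end{lemma}

\begin{proof}
Putting $z = \omega$ in (\ref{eq-omega}), we get $\omega\varphi(\omega) = 0$. For
$(a_1,\dots,a_4) = (p,q,x,y)$ this is (\ref{eq-b}). Next, (\ref{eq-b}) with
$p = q = \theta$ gives $s(\omega,[u,v]) = s\big(XY(u \otimes v)\big)$, and with
$p = \theta$, $q = \omega$ it gives $s \circ (XY^2 - X^2Y) = 0$. Multiplying the
last relation on the right by $X$, we obtain $s \circ X^3Y = -s \circ X^2Y^2$,
which is (\ref{eq-b2}).
\end{proof}

\begin{lemma}\label{lemma-key}
For any $a_1,\dots,a_4 \in L$, the map $\sigma(x,y) = s(D^2x,D^2y)$ is a
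commutative $2$-cocycle on $L$.
\end{lemma}

\begin{proof}
Let $\psi = \omega \bullet \varphi$. By Lemma \ref{lemma-basic}, $\psi$ is a
combination of Hom-Lie maps with even coefficients from $G$, so (\ref{eq-omega})
applies to it. We have
$\psi(\theta) = \omega\varphi(\theta) - \varphi([\omega,\theta]) = 0$, and
therefore
\begin{equation}\label{eq-psi}
\omega\,(\omega \bullet \varphi)(z) = (Dz)\psi(\theta) = 0
\qquad \text{for all } z \in L .
\end{equation}
Put $\tau(x,y) = \omega\, x\, \psi(y)$. Since $\psi$ satisfies (\ref{eq-hl}),
$$
\tau([x,y],z) + \tau([z,x],y) + \tau([y,z],x) = 0 .
$$
As $\sigma$ is symmetric, it is enough to prove that $\tau = -\sigma$.

By (\ref{eq-psi}),
$$
\tau(x,y) = [\omega,x]\psi(y) = (D^2x)(\omega \bullet \varphi)(y) .
$$
Now apply (\ref{eq-psi}) to the Hom-Lie map $x \bullet \varphi$ in place of
$\varphi$. Since
$\omega \bullet (x \bullet \varphi) = x \bullet \psi + (D^2x) \bullet \varphi$,
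we get
$$
0 = \omega\, x\, \psi(y) - \omega\psi([x,y])
  + \omega\big((D^2x) \bullet \varphi\big)(y)
  = \tau(x,y) + \omega\big((D^2x) \bullet \varphi\big)(y) .
$$
Hence (\ref{eq-swap}), with $a = D^2x$, $b = \omega$ and $z = y$, becomes
$$
2\tau(x,y) = s(\omega,[D^2x,y]) - s(D^2x,D^2y) .
$$
By (\ref{eq-b2}), the right-hand side is $-2\sigma(x,y)$.
\end{proof}

\begin{proposition}\label{prop-s}
$s([I,I],I) = 0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lemma-comm} and \ref{lemma-key}, for every choice of
$a_1,\dots,a_4$,
\begin{equation}\label{eq-van}
s([\omega,u],[\omega,v]) = 0 \qquad \text{if } u \in I \text{ or } v \in I .
\end{equation}
Let $x,y,z \in L$, at least two of them lying in $I$, and put
$$
P_x = s([y,z],D^4x), \qquad P_y = s([z,x],D^4y), \qquad P_z = s([x,y],D^4z) .
$$
The equality (\ref{eq-van}) for $u = x$, $v = y$ is multilinear in the $a_i$.
Replace $a_i$ in it by $[z,a_i]$, and sum over $i$. As $[z,\omega] = -D^2z$, the
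result is
$$
s([D^2z,x],D^2y) + s(D^2x,[D^2z,y]) = 0 .
$$
On the other hand, (\ref{eq-b}) with $p = \omega$, $q = D^2z$ gives
$$
P_z = s(D^2x,[D^2z,y]) - s([D^2z,x],D^2y) .
$$
Consequently,
$$
s([D^2z,x],D^2y) = s([y,D^2z],D^2x) = -\tfrac12 P_z .
$$
Our assumption on $x,y,z$ is invariant under cyclic permutations, so also
$$
s([D^2x,y],D^2z) = -\tfrac12 P_x, \qquad s([x,D^2y],D^2z) = -\tfrac12 P_y .
$$
The sum of the two left-hand sides is $s(D^2[x,y],D^2z)$, which vanishes by
(\ref{eq-van}). Thus $P_x + P_y = 0$, and similarly $P_y + P_z = P_z + P_x = 0$.
It follows that $P_z = 0$. Taking $x,y \in I$ and $z \in L$ completes the proof.
\end{proof}

\begin{theorem}\label{th-gen}
Let $L$ be a Lie algebra, and let $M$ be an $L$-module in which no nonzero element
is annihilated by the ideal $[[I,I],[I,I]]$. Then
$$
\HomLie(L,M) = \Hom_{L'}(L,M) .
$$
\end{theorem}

\begin{proof}
Put $J = [I,I]$. If a Hom-Lie map $\psi$ vanishes on $J$, then (\ref{eq-hl}) with
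$x,y \in J$ gives $[J,J]\psi(L) = 0$, so $\psi = 0$.

Let $\varphi \in \HomLie(L,M)$, and consider $a(b \bullet \varphi)(z)$ for
$a,b,z \in J$. This expression is symmetric in $a,b$, by (\ref{eq-swap}) and
Proposition \ref{prop-s}. It is skew-symmetric in $a,z$, by Proposition
\ref{prop-s} applied to $b \bullet \varphi$. A trilinear map with these two
properties is zero (compare the treatment of commuting maps in \cite{bz}). By the
hypothesis on $M$, the Hom-Lie map $b \bullet \varphi$ vanishes on $J$, and hence
on $L$. Thus $J \bullet \varphi = 0$.

Now let $x,y \in L$ and $z \in J$. Since $[z,x]$ and $[y,z]$ lie in $J$,
$$
[x,y]\varphi(z) = -\varphi\big([[z,x],y] + [[y,z],x]\big) = \varphi([[x,y],z]) .
$$
So $[x,y] \bullet \varphi$ vanishes on $J$, and hence on $L$. The opposite
inclusion is part of Lemma \ref{lemma-basic}.
\end{proof}

\section{Prime algebras not satisfying the standard identity}\label{sec-prime}

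A nonzero Lie algebra is \emph{prime} if the product of any two nonzero ideals is
nonzero. In such an algebra, a nonzero ideal is not solvable and has zero
centralizer.

\begin{lemma}\label{lemma-cent}
If $L$ is prime, then $\Hom_{L'}(L,L) = \Cent(L)$. This algebra is a commutative
domain, and $L$ is a torsion-free module over it.
\end{lemma}

\begin{proof}
The space $H = \Hom_{L'}(L,L)$ is both a subalgebra and an $L$-submodule of
$\End(L)$. If $\chi \in H$ vanishes on a nonzero ideal $Q \subseteq L'$, then
$[Q,\chi(L)] = \chi([Q,L]) = 0$, so $\chi = 0$.

Put $P = [L',L']$, and note that $H(P) \subseteq L'$. For $\varphi,\psi \in H$ and
$u,v \in P$,
\begin{equation}\label{eq-prod}
\varphi\psi([u,v]) = \varphi([u,\psi v]) = [\varphi u,\psi v]
= \psi([\varphi u,v]) = \psi\varphi([u,v]) .
\end{equation}
So $\varphi\psi - \psi\varphi$ vanishes on $[P,P]$, and $H$ is commutative. Next,
for $k \in L$ and $w \in P$,
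$$
\big((\psi k) \bullet \varphi\big)(w) = [\psi k,\varphi w] - \varphi([\psi k,w])
= \psi([k,\varphi w]) - \varphi\psi([k,w]) = \psi(k \bullet \varphi)(w) .
$$
Hence $(\psi k) \bullet \varphi = \psi(k \bullet \varphi)$. Using this twice, for
$h \in L$ and $\chi \in H$ we get
$$
(h \bullet \chi)(k \bullet \varphi)
= \big([h,\chi k] - \chi([h,k])\big) \bullet \varphi
= [h,\chi k] \bullet \varphi - \chi([h,k] \bullet \varphi) = 0 ,
$$
because $L' \bullet \varphi = 0$. Thus the submodule $H_0 = L \bullet H$ satisfies
$H_0H_0 = 0$. The span of $H_0(P)$ is an ideal of $L$, and it is abelian by
(\ref{eq-prod}). So $H_0(P) = 0$, whence $H_0 = 0$ and $H = \Cent(L)$.

Finally, the kernel and the image of an element of the centroid are commuting
ideals. Hence every nonzero element of the centroid is injective.
\end{proof}

\begin{theorem}\label{th-prime}
If a prime Lie algebra $L$ does not satisfy the standard identity of degree $5$,
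then $\HomLie(L) = \Cent(L)$.
\end{theorem}

\begin{proof}
The ideal $[[I,I],[I,I]]$ is nonzero, so its centralizer is zero. Apply Theorem
\ref{th-gen} with $M = L$, and then Lemma \ref{lemma-cent}.
\end{proof}

\section{Kac--Moody algebras}\label{sec-km}

In this section $K = \mathbb C$, and we follow \cite{kac}. Let $A = (a_{ij})$ be a
complex $n \times n$ matrix such that $a_{ij} = 0$ implies $a_{ji} = 0$. The
contragredient algebra $\g(A)$ is generated by an abelian subalgebra $\h$ and
elements $e_i, f_i$, with
$$
[e_i,f_j] = \delta_{ij}h_i, \qquad [h,e_i] = \alpha_i(h)e_i, \qquad
[h,f_i] = -\alpha_i(h)f_i \qquad (h \in \h) ,
$$
where the $\alpha_i \in \h^*$ are linearly independent, $h_i \in \h$, and
$\alpha_j(h_i) = a_{ij}$. It has no nonzero ideals meeting $\h$ trivially. When
$A$ is a generalized Cartan matrix, the name ``Kac--Moody algebra'' is used both
for $\g(A)$ and for the algebra $\g^{S}(A)$ presented by the relations above and
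the Serre relations. The two coincide if $A$ is symmetrizable, in particular if it
is affine \cite[Theorem 9.11, Lemma 4.6]{kac}. We treat both.

Let $\g$ be either of these algebras. It is the direct sum of its weight spaces.
The weight $0$ space is $\h$, the weight $\alpha_i$ space is $\mathbb Ce_i$, and
every weight has the form $\pm\sum k_j\alpha_j$ with integers $k_j \ge 0$. The
ideal $\g'$ is the subalgebra generated by the $e_i$ and $f_i$, and
$\g = \h + \g'$. Put $Z = \bigcap_i \ker\alpha_i \subseteq \h$. For indecomposable
$A$ with $n \ge 2$, we use two further facts.
\begin{enumerate}[\upshape(a)]
\item Each ideal of $\g(A)$ either contains $\g(A)'$ or is contained in $Z$
\cite[Propositions 1.6, 1.7]{kac}.
\item If $A$ is a generalized Cartan matrix which is not affine, then $Ak \ne 0$
for each nonzero vector $k$ with nonnegative entries \cite[Theorem 4.3]{kac}.
Hence the common kernel of the operators $\ad h_i$ on $\g$ is $\h$.
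\end{enumerate}

\begin{theorem}\label{th-km}
Let $A$ be indecomposable, with $n \ge 2$. Let $\g = \g(A)$ or, if $A$ is a
generalized Cartan matrix, $\g = \g^S(A)$. Then $Z$ is the center of $\g$, and
$$
\HomLie(\g) = \mathbb C\id_\g \oplus \Hom(\g,Z) .
$$
\end{theorem}

\begin{proof}
When dealing with $\g^S(A)$, we may assume that $A$ is not affine. We first
compute $I = I(\g)$. Let $i \ne j$, and choose $h,\tilde h \in \h$ with
$\alpha_i(h) = \alpha_j(\tilde h) = 1$ and $\alpha_j(h) = \alpha_i(\tilde h) = 0$.
For $(a_1,\dots,a_4) = (h,\tilde h,e_i,f_j)$ we have
$\omega = \xi_1\xi_3 \otimes e_i - \xi_2\xi_4 \otimes f_j$. Since
$D^4 = (\ad\omega)^2$,
$$
\St_4(h,\tilde h,e_i,f_j) = 2\ad e_i \ad f_j = 2\ad f_j \ad e_i .
$$
This operator sends $e_j$ to $2a_{ji}e_i$, and $f_i$ to $2a_{ij}f_j$. Each index
has a neighbor in the diagram of $A$, so $I$ contains all the $e_i$ and $f_i$.
Thus $I = \g'$. Also, $\g'$ is perfect, since $[h_j,e_i] = a_{ji}e_i$ and
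$[h_j,f_i] = -a_{ji}f_i$.

The centralizer of $\g'$ is an ideal not containing $\g'$. By (a) or (b), it lies
in $\h$. So it equals $Z$, and $Z$ is the center. If $[\g',x] \subseteq Z$, then
$[[\g',\g'],x] = 0$, so $x \in Z$. Hence the module $\overline\g = \g/Z$ has no
nonzero $\g'$-invariants.

Let $\varphi \in \HomLie(\g)$, and let $\chi: \g \to \overline\g$ be its
composition with the projection $x \mapsto \overline x$. By Theorem \ref{th-gen},
$\chi$ is a homomorphism of $\g'$-modules. We claim that it is a homomorphism of
$\g$-modules.

For $\g = \g(A)$, the elements of $\chi(Z)$ are $\g'$-invariant, so $\chi$ factors
through $\overline\g$. By (a), every nonzero ideal of $\overline\g$ contains the
perfect ideal $\overline\g{}'$. So $\overline\g$ is prime, and the claim follows
from Lemma \ref{lemma-cent}. For $\g = \g^S(A)$, the space $\chi(\h)$ is
annihilated by all the $h_i$, so it lies in $\overline\h$ by (b). Thus, for
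$h \in \h$, the homomorphism of $\g'$-modules $h \bullet \chi$ vanishes on $\h$.
As $\h$ generates $\g$ as a $\g'$-module, $h \bullet \chi = 0$, and the claim
follows again.

In particular, $\chi$ preserves weights: $\chi(\h) \subseteq \overline\h$, and
$\chi(e_i) = \lambda_i\overline e_i$ for some $\lambda_i \in \mathbb C$. Applying
$\chi$ to $[e_j,h] = -\alpha_j(h)e_j$ and to $[f_i,e_i] = -h_i$, we get
$$
\alpha_j(\chi(h)) = \lambda_j\alpha_j(h), \qquad
\chi(h_i) = \lambda_i\overline h_i .
$$
So $\lambda_ia_{ij} = \lambda_ja_{ij}$, and all the $\lambda_i$ are equal to one
number $\lambda$. Then every $\alpha_j$ vanishes on
$\chi(h) - \lambda\overline h$, that is, $\chi(h) = \lambda\overline h$. Since
$\h$ generates the module $\g$, the map $\varphi - \lambda\id_\g$ takes values in
$Z$. The opposite inclusion is clear.
\end{proof}

For instance, all Hom-Lie structures are scalar when $\det A \ne 0$, as is the
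case for $E_{10}$. Since the entries of $A$ are unrestricted, the theorem also
covers Borcherds algebras $\g(A)$ with finitely many simple roots.

\begin{corollary}\label{cor-km}
Let $\g = \g_1 \oplus \dots \oplus \g_m$ be an arbitrary Kac--Moody algebra,
written as the sum of its indecomposable components, and let $Z$ be its center.
Then
$$
\HomLie(\g) = V_1 \oplus \dots \oplus V_m \oplus \Hom(\g,Z) ,
$$
where $V_k$ is the $6$-dimensional space $\HomLie(\Sl(2))$ if
$\g_k \simeq \Sl(2)$, and $V_k = \mathbb C\id_{\g_k}$ otherwise.
\end{corollary}

\begin{proof}
For $x,y \in \g_k$ and $z \in \g_l$ with $l \ne k$, the equation (\ref{eq-hl})
reads $[[x,y],\varphi(z)] = 0$. So the $\g_k$-component of $\varphi(z)$
centralizes $\g_k'$, and is central. Thus, modulo $\Hom(\g,Z)$, the map $\varphi$
is a direct sum of Hom-Lie structures on the $\g_k$. Conversely, every such sum is
a Hom-Lie structure. Now apply Theorem \ref{th-km}. For $\Sl(2)$, see
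\cite[Proposition 1]{mz}, or Theorem \ref{th-all}(iii) below.
\end{proof}

\section{Prime algebras satisfying the standard identity}\label{sec-st}

A \emph{$\frac12$-derivation} of $L$ is a linear map $r: L \to L$ with
$2r([x,y]) = [rx,y] + [x,ry]$, or, equivalently, with
$(x \bullet r)(y) = (y \bullet r)(x)$. These maps form an $L$-submodule
$\Delta(L)$ of $\End(L)$. The facts in the next lemma, and the algebra $R$ built
from them, go back to \cite{r} and \cite{f1,f2}. We include short proofs.

\begin{lemma}\label{lemma-half}
Let $L$ be any Lie algebra.
\begin{enumerate}[\upshape(i)]
\item $\Delta(L) \subseteq \HomLie(L)$.
\item The operators $\St_3(a_1,a_2,a_3)$ commute with all $\frac12$-derivations.
\item If $I = 0$, these operators are $\frac12$-derivations.
\item If they all vanish, then $[L',L'] = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r \in \Delta(L)$, and put $T(x,y,z) = (x \bullet (y \bullet r))(z)$. By
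the Jacobi identity, the cyclic sum of $[[x,y],rz]$ is the cyclic sum of
$T(x,y,z) - T(y,x,z)$. It vanishes because $T(x,y,z) = T(z,y,x)$.

(ii) Take $n = 3$ and put $p = r(\theta)$, so that $r(\omega) = \frac12 Dp$. By
(i) and (\ref{eq-omega}), $D^2(ru) = [p,Du]$ for all $u \in G \otimes L$. The
equation (\ref{eq-hl}) for the triple $\theta,\omega,x$ gives
$[p,D^2x] = \frac12[Dp,Dx]$. Hence
\begin{align*}
r(D^3x) &= r([\omega,Dx]) = \tfrac14[Dp,Dx] + \tfrac12[p,D^2x] = \tfrac12[Dp,Dx], \\
D^3(rx) &= D[p,Dx] = [Dp,Dx] - [p,D^2x] = \tfrac12[Dp,Dx] .
\end{align*}

(iii) Again take $n = 3$. Then
\begin{align*}
\xi_1\xi_2\xi_3 \otimes \St_4(x,a_1,a_2,a_3)y
&= [x,D^3y] - D[x,D^2y] + D^2[x,Dy] - D^3[x,y] \\
&= -[D^3x,y] - 2[Dx,D^2y] .
\end{align*}
So $[Dx,D^2y] = -\frac12[D^3x,y]$ and, interchanging $x$ and $y$,
$[D^2x,Dy] = -\frac12[x,D^3y]$. Substitute these into
$$
D^3[x,y] = [D^3x,y] + [D^2x,Dy] + [Dx,D^2y] + [x,D^3y] .
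$$

(iv) For $n = 2$ we have
$\xi_1\xi_2 \otimes \St_3(x,a_1,a_2)y = D^2[x,y] - [Dx,Dy]$. The first term on the
right is skew-symmetric in $x,y$, and the second is symmetric. So $D^2[x,y] = 0$.
\end{proof}

Suppose that $I = 0$, and let $R$ be the unital subalgebra of $\End(L)$ generated
by all the operators $\St_3(a_1,a_2,a_3)$. It is commutative by Lemma
\ref{lemma-half}, and $L$ acts on it by derivations. For $x \in L$ and $r \in R$,
we write $x(r)$ for the element $x \bullet r = [\ad x,r]$ of $R$.

For $t \in R \cap \Delta(L)$ and $r \in R$, the definition of a
$\frac12$-derivation and the commutativity of $R$ give
\begin{equation}\label{eq-r1}
\ad(tx) = t\ad x - x(t), \qquad (tx)(r) = t\,x(r) .
\end{equation}
If also $r \in \Delta(L)$, then $x(rt)y = t\,x(r)y + r\,x(t)y$ is symmetric in
$x,y$, so $rt \in \Delta(L)$. Therefore $R \subseteq \Delta(L)$. In particular,
$RL' \subseteq L'$, and (\ref{eq-r1}) holds for all $r,t \in R$. Moreover,
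\begin{equation}\label{eq-r2}
x(r)y = y(r)x, \qquad x(r)y(t) = y(r)x(t) ,
\end{equation}
where the second equality results from letting both sides of the first act on $t$.

\begin{lemma}\label{lemma-tors}
Let $L$ be prime, with $I = 0$ and $R \not\subseteq \Cent(L)$. If $v \in L$
satisfies $u(a)^3v = 0$ for all $u \in L'$ and $a \in R$, then $v = 0$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be a nonzero $L$-stable ideal of $R$, and put
$N = \{w \in L \mid \mathfrak bw = 0\}$. Both $\mathfrak bL$ and $N$ are ideals of
$L$. They commute, since for $b \in \mathfrak b$, $w \in N$ and $y \in L$,
$$
[w,by] = b[w,y] + w(b)y = b[w,y] + y(b)w = 0 .
$$
Hence $N = 0$.

Apply this first to the ideal $\mathfrak b$ generated by all $x(r)$ with
$x \in L$, which is nonzero by assumption. It cannot annihilate $L'$. As
$x(r)u = u(r)x$, the $L$-stable ideal $\mathfrak a$ generated by all $u(r)$ with
$u \in L'$ is nonzero too. Linearizing $u(a)^3v = 0$ completely in $u$ and in $a$,
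and using (\ref{eq-r2}), we get $36\,u_1(a_1)u_2(a_2)u_3(a_3)v = 0$. So
$\mathfrak a^3v = 0$. Applying the first paragraph three times to $\mathfrak a$,
we obtain $v = 0$.
\end{proof}

\begin{proposition}\label{prop-witt}
Under the assumptions of Lemma \ref{lemma-tors},
$\HomLie(L) = \Delta(L) = \End_R(L)$, and this algebra is commutative.
\end{proposition}

\begin{proof}
Let $\chi \in \End_R(L)$. By (\ref{eq-r2}),
$(\chi x)(r)z = z(r)\chi x = \chi(z(r)x) = x(r)\chi z$, that is,
\begin{equation}\label{eq-chi}
(\chi x)(r) = x(r)\chi .
\end{equation}
So $x(r)\chi$ lies in $R$, and commutes with every element of $\End_R(L)$. By
Lemma \ref{lemma-tors}, $\End_R(L)$ is commutative. It is also an $L$-submodule of
$\End(L)$, and $(tx) \bullet \chi = t(x \bullet \chi)$ by (\ref{eq-r1}). Hence
$$
z(r)(x \bullet \chi)(y) = \big((z(r)x) \bullet \chi\big)(y)
= \big((x(r)z) \bullet \chi\big)(y) = (z \bullet \chi)(x(r)y) .
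$$
The last expression is symmetric in $x,y$. By Lemma \ref{lemma-tors}, so is
$(x \bullet \chi)(y)$. Thus $\End_R(L) \subseteq \Delta(L) \subseteq \HomLie(L)$.

It remains to show that each $\varphi \in \HomLie(L)$ commutes with $R$. We write
(\ref{eq-hl}) as an equality of operators:
\begin{equation}\label{eq-op}
(\ad[x,y])\varphi = \ad(\varphi x)\ad y - \ad(\varphi y)\ad x .
\end{equation}
For $a,b,c \in R$, put $\varphi_a = [\varphi,a]$, $\varphi_{ab} = [\varphi_a,b]$
and $\varphi_{abc} = [\varphi_{ab},c]$. These are symmetric in the subscripts.

Take the commutator of (\ref{eq-op}) with $r \in R$ three times. Since
$[\ad x,r] = x(r)$ commutes with $r$, the right-hand side disappears, and
$$
(\ad u)\varphi_{rrr} + 3u(r)\varphi_{rr} = 0 \qquad (u \in L') .
$$
Replace $u$ by $tu \in L'$, where $t \in R$, and subtract the original equality
multiplied by $t$. By (\ref{eq-r1}), this leaves $u(t)\varphi_{rrr} = 0$. So
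$\varphi_{rrr} = 0$ by Lemma \ref{lemma-tors}, and then $u(r)\varphi_{rr} = 0$.
Linearization in $r$ gives
$$
u(b)\varphi_{aa} + 2u(a)\varphi_{ab} = 0, \qquad
u(a)\varphi_{bb} + 2u(b)\varphi_{ab} = 0 .
$$
Multiplying the first equality by $u(a)$, we get $u(a)^2\varphi_{ab} = 0$.
Multiplying the second by $u(a)^2$, we then get $u(a)^3\varphi_{bb} = 0$. By Lemma
\ref{lemma-tors}, $\varphi_{bb} = 0$ for all $b$, so $\varphi_{ab} = 0$ for all
$a,b$. In other words, $\varphi_r \in \End_R(L)$ for each $r \in R$.

Now take the commutator of (\ref{eq-op}) with $r$ twice, and divide by $2$:
$$
[x,y](r)\,\varphi_r = (\varphi x)(r)\,y(r) - (\varphi y)(r)\,x(r) .
$$
Put $y = rx$. Then $[x,y] = x(r)x$, so the left-hand side is $x(r)^2\varphi_r$.
Also $y(r) = r\,x(r)$ and $\varphi y = r\varphi x + \varphi_rx$, so the right-hand
side is $-(\varphi_rx)(r)\,x(r)$. By (\ref{eq-chi}), this equals
$-x(r)^2\varphi_r$. Hence $x(r)^2\varphi_r = 0$. Linearization gives
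$x(a)^2\varphi_b + 2x(a)x(b)\varphi_a = 0$, and multiplication by $x(a)$ gives
$x(a)^3\varphi_b = 0$. By Lemma \ref{lemma-tors}, $\varphi_b = 0$ for all
$b \in R$.
\end{proof}

We can now describe the Hom-Lie structures on every prime Lie algebra $L$. By
Lemma \ref{lemma-cent}, $L$ embeds into $F \otimes_{\Cent(L)} L$, where $F$ is the
field of fractions of the centroid. We call the dimension of this algebra over $F$
the \emph{rank of $L$ over its centroid}. It is at least $3$, because $L$ is not
solvable. If it equals $3$, then $L$ satisfies (\ref{eq-st}), because $\St_4$ is
alternating in four arguments.

\begin{theorem}\label{th-all}
Let $L$ be a prime Lie algebra over a field of characteristic $\ne 2,3$. Then
$\HomLie(L) \ne \Cent(L)$ if and only if $L$ satisfies the standard identity of
degree $5$. More precisely:
\begin{enumerate}[\upshape(i)]
\item If $L$ does not satisfy this identity, then $\HomLie(L) = \Cent(L)$.
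\item If $L$ satisfies it and has rank greater than $3$ over its centroid, then
$\HomLie(L)$ is the space of $\frac12$-derivations of $L$. It is a commutative
associative algebra under composition.
\item If $L$ has rank $3$ over its centroid, then $\HomLie(L)$ consists of the
$\Cent(L)$-linear maps $L \to L$ which are self-adjoint with respect to the
Killing form of $F \otimes_{\Cent(L)} L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{th-prime}. We prove (ii) and (iii), and show that
$\HomLie(L) \ne \Cent(L)$ in both cases.

(ii) Suppose that $R \subseteq \Cent(L)$. For $a_1,\dots,a_4 \in L$, let
$\gamma_i$ be the value of $\St_3$ at the three elements other than $a_i$. Then
$$
0 = \St_4(a_1,\dots,a_4) =
\ad(\gamma_1a_1 - \gamma_2a_2 + \gamma_3a_3 - \gamma_4a_4) .
$$
By Lemma \ref{lemma-half}(iv), we can fix $a_1,a_2,a_3$ so that $\gamma_4 \ne 0$.
As the center of $L$ is zero, every $a_4$ then lies in the $F$-span of
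$a_1,a_2,a_3$, contrary to the assumption on the rank. So
$R \not\subseteq \Cent(L)$. Now Proposition \ref{prop-witt} applies, and
$R \subseteq \HomLie(L)$ contains maps outside the centroid.

(iii) Let $\varphi \in \HomLie(L)$ and $\gamma \in \Cent(L)$. Comparing
(\ref{eq-hl}) for the triples $x,y,\gamma z$ and $x,y,z$, we get
$[L',\varphi(\gamma z) - \gamma\varphi(z)] = 0$. So $\varphi$ is
$\Cent(L)$-linear. A $\Cent(L)$-linear map extends to an $F$-linear map on
$S = F \otimes_{\Cent(L)} L$, and it is a Hom-Lie structure if and only if its
extension is. The algebra $S$ is $3$-dimensional and not solvable, hence simple.
Over the algebraic closure of $F$ it has a basis with $[b_1,b_2] = b_3$,
$[b_2,b_3] = b_1$, $[b_3,b_1] = b_2$, in which the Killing form is given by the
scalar matrix $-2$. The equation (\ref{eq-hl}) reduces to
$\sum_i [b_i,\varphi(b_i)] = 0$, which says that the matrix of $\varphi$ is
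symmetric. This proves (iii).

In particular, $(\ad x)^2 \in \HomLie(L)$ for every $x \in L$. Since the Killing
form is nonzero, $(\ad x)^2 \ne 0$ for some $x$. This map annihilates $x$, so it
is not in the centroid, by Lemma \ref{lemma-cent}.
\end{proof}

\section{Jordan algebras and finite-dimensional simple algebras}\label{sec-jord}

It was noticed in \cite{xjl} and \cite{xl} that, in the cases computed there,
Hom-Lie structures are closed under the Jordan product
$\frac12(\varphi\psi + \psi\varphi)$. This fails for general Lie algebras
\cite[\S 6]{mz}, and the question when it holds is studied in \cite{z}. Each of
the three spaces in Theorem \ref{th-all} is closed under this product, so we get:

\begin{corollary}
The Hom-Lie structures on any prime Lie algebra, in particular on any simple one,
over a field of characteristic $\ne 2,3$, form a Jordan algebra.
\end{corollary}

The same is true for all Kac--Moody algebras, by Corollary \ref{cor-km}.

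Finally, we recover the conjecture from \cite{mz}, first proved in \cite{szz}. In
place of the classification of simple modular Lie algebras, we need only the
following result (see \cite{e} and references therein): over an algebraically
closed field of characteristic $\ne 2$, a finite-dimensional simple Lie algebra
with a subalgebra of codimension $1$ is $\Sl(2)$ or a Zassenhaus algebra.

\begin{corollary}
Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed
field of characteristic $\ne 2,3$. If $L$ has a non-scalar Hom-Lie structure, then
it is $\Sl(2)$ or a Zassenhaus algebra.
\end{corollary}

\begin{proof}
Here $\Cent(L) = K$. If $\dim L > 3$, we are in case (ii) of Theorem \ref{th-all}.
So the ideal $\mathfrak b$ of $R$ generated by all $x(r)$ is nonzero, and
$\mathfrak bL = L$ by simplicity. Let $\mathfrak m$ be a maximal ideal of $R$, so
that $R/\mathfrak m = K$. Since $L$ is a faithful finitely generated $R$-module,
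$\mathfrak mL \ne L$. Hence $x(r) \notin \mathfrak m$ for some $x \in L$ and
$r \in R$. The subspace $\{y \in L \mid y(R) \subseteq \mathfrak m\}$ is a
subalgebra. By the second equality in (\ref{eq-r2}), it is the kernel of the
nonzero linear form $y \mapsto y(r) \bmod \mathfrak m$, so it has codimension $1$.
\end{proof}

Our methods leave characteristics $2$ and $3$ open: we divide by $2$ throughout,
and by $3$ in Lemma \ref{lemma-comm} and in \S\ref{sec-st}.

\begin{thebibliography}{AAV}

\bibitem[AAV]{aav} J. Adashev, M. Azizov, V. Voronin,
\emph{Hom-Lie structures on Lie algebras}, arXiv:2609.32174.

\bibitem[BZ]{bz} M. Bre\v sar, K. Zhao,
\emph{Biderivations and commuting linear maps on Lie algebras},
J. Lie Theory \textbf{28} (2018), 885--900; arXiv:1801.01109.

\bibitem[DZ]{dz} A. Dzhumadil'daev, P. Zusmanovich,
\emph{Commutative $2$-cocycles on Lie algebras},
J. Algebra \textbf{324} (2010), 732--748; arXiv:0907.4780.

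\bibitem[E]{e} A. Elduque,
\emph{On Lie algebras with a subalgebra of codimension one},
Lie Algebras, Madison 1987, Lect. Notes Math. \textbf{1373} (1989), 58--66.

\bibitem[F1]{f1} V.T. Filippov,
\emph{$\delta$-derivations of Lie algebras},
Siberian Math. J. \textbf{39} (1998), 1218--1230.

\bibitem[F2]{f2} V.T. Filippov,
\emph{$\delta$-derivations of prime Lie algebras},
Siberian Math. J. \textbf{40} (1999), 174--184.

\bibitem[HLS]{hls} J.T. Hartwig, D. Larsson, S.D. Silvestrov,
\emph{Deformations of Lie algebras using $\sigma$-derivations},
J. Algebra \textbf{295} (2006), 314--361.

\bibitem[JL]{jl} Q. Jin, X. Li,
\emph{Hom-Lie algebra structures on semi-simple Lie algebras},
J. Algebra \textbf{319} (2008), 1398--1408.

\bibitem[K]{kac} V.G. Kac,
\emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[MZ]{mz} A. Makhlouf, P. Zusmanovich,
\emph{Hom-Lie structures on Kac--Moody algebras},
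J. Algebra \textbf{515} (2018), 278--297; arXiv:1805.00187.

\bibitem[PR]{pr} G. Pogudin, Yu.P. Razmyslov,
\emph{Prime Lie algebras satisfying the standard Lie identity of degree $5$},
J. Algebra \textbf{468} (2016), 182--192.

\bibitem[R]{r} Yu.P. Razmyslov,
\emph{Simple Lie algebras satisfying the standard Lie identity of degree $5$},
Math. USSR Izv. \textbf{26} (1986), 553--590.

\bibitem[SZZ]{szz} J. Sun, C. Zhang, H. Zhu,
\emph{Classification of Hom--Lie structures on finite-dimensional simple Lie
algebras}, arXiv:2610.25056.

\bibitem[XJL]{xjl} W. Xie, Q. Jin, W. Liu,
\emph{Hom-structures on semi-simple Lie algebras},
Open Math. \textbf{13} (2015), 617--630.

\bibitem[XL]{xl} W. Xie, W. Liu,
\emph{Hom-structures on simple graded Lie algebras of finite growth},
J. Algebra Appl. \textbf{16} (2017), 1750154.

\bibitem[Z]{z} P. Zusmanovich,
\emph{When Hom-Lie structures form a Jordan algebra}, arXiv:2211.06631.

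\end{thebibliography}

\end{document}
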